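\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}\newcommand{\NN}{\mathbb N}\newcommand{\RR}{\mathbb R}
\newcommand{\gG}{\mathfrak g}\newcommand{\hH}{\mathfrak h}
\newcommand{\calG}{\mathcal G}\newcommand{\calS}{\mathcal S}\newcommand{\calM}{\mathcal M}
\newcommand{\tors}{{\mathrm{tors}}}\newcommand{\un}{{\mathrm{un}}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
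\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\newenvironment{romanenum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\begin{document}
\title{Counting torsion points of bounded degree on a fixed abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 14K15, 14L30}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, and let $\beta_A$ be the optimal
exponent in bounds for $|A(L)_\tors|$ by a power of $[L:K]$. We prove unconditionally that
the torsion points of degree at most $D$, taken over all fields at once, form at most
$D^{\beta_A}(\log D)^{O(1)}$ Galois orbits. Assuming the Mumford--Tate conjecture for $A$, we
determine the number of these points up to a power of $\log D$. Its exponent is a rational
number that can be read off from the action of the Mumford--Tate group on jets, and it is
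not always attained by the points of squarefree order.
\end{abstract}

\maketitle

\section{Introduction}

Fix an abelian variety $A$ of dimension $g\geq 1$ over a number field $K$. The \emph{degree}
of a point $P\in A(\overline K)$ is $\deg P:=[K(P):K]$. By Northcott's theorem, only finitely
many torsion points have degree at most a given $D$. Write $N_A(D)$ for their number and
$M_A(D)$ for the number of Galois orbits that they form. Our aim is to find how fast these
functions grow.

Much is known if one considers a single field at a time. Let $\beta_A$ be the infimum of the
$\beta$ such that $|A(L)_\tors|\ll_{A,\beta}[L:K]^\beta$ for all finite $L/K$. Masser
\cite{Mas} proved that $\beta_A\leq g$. Hindry and Ratazzi \cite{HR} conjectured that
$\beta_A$ equals
\[
\gamma_A:=\max_B \frac{2\dim B}{\dim G_B},
\]
where $B$ runs over the nonzero abelian subvarieties of $A_\CC$ and $G_B$ is the
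Mumford--Tate group of $B$. Le Fourn, Lombardo and Zywina \cite{LLZ} expressed $\beta_A$
through the $\ell$-adic monodromy groups of $A$, and deduced that $\beta_A=\gamma_A$ when $A$
satisfies the Mumford--Tate conjecture.

There are infinitely many fields of degree at most $D$, so these bounds cannot simply be
added up. The only general estimate for $N_A(D)$ that we know of comes from bounding the
order of a point. By \cite[Theorem 9.1]{LLZ}, a torsion point of degree at most $D$ has order
at most $D^{1/\delta+o(1)}$ for an explicit integer $\delta\geq 1$, and hence
$N_A(D)\leq D^{(2g+1)/\delta+o(1)}$. This is sharp when the monodromy groups are
$\GSp_{2g}$, but it can be very wasteful. For a simple nondegenerate CM abelian variety it
gives the exponent $2g+1$, while we shall see that the true exponent is $2$.

Our main result says that the exponent $\beta_A$ controls all fields simultaneously.

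\begin{thm}\label{T:main}
For every nonzero abelian variety $A$ over a number field, there is a constant $b$ such that
\[
M_A(D)\ll_A D^{\beta_A}(\log D)^b\qquad\text{and}\qquad N_A(D)\ll_A D^{\beta_A+1}(\log D)^b
\]
for all $D\geq 2$.
\end{thm}

\begin{remark}
Since $N_A([L:K])\geq |A(L)_\tors|$, the number $\limsup \log N_A(D)/\log D$ always lies in
the interval $[\beta_A,\beta_A+1]$. Both exponents in Theorem~\ref{T:main} are optimal for
every power of an elliptic curve, see \S\ref{SS:first examples}.
\end{remark}

We now describe the exact exponent. Let $G\subseteq\GL_V$ be a connected reductive group over
an algebraically closed field $F$ of characteristic $0$. Assume that $G$ contains the
homotheties, and let $\gG$ be its Lie algebra. With $R_k:=F[t]/(t^k)$, define the $F$-variety
\[
J_{k,r}(G):=\{z\in V\otimes R_k \,:\, z\not\equiv 0 \bmod t,\ \dim_F (\gG\otimes R_k)z=r\}.
\]
It consists of the jets whose orbit under $G(R_k)$ has dimension $r$, and it is empty unless
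$r\geq k$. Set
\[
\tau_k(G):=\max_{r}\frac{\dim J_{k,r}(G)+1}{r}\qquad\text{and}\qquad
\tau(G):=\sup_{k\geq1}\tau_k(G),
\]
where $r$ runs over the integers with $J_{k,r}(G)\neq\emptyset$. For a group over an arbitrary
field of characteristic $0$, we first pass to an algebraic closure. Put $\tau_A:=\tau(G_A)$.

\begin{thm}\label{T:exact}
The number $\tau_A$ is rational and satisfies $\gamma_A<\tau_A\leq\gamma_A+1$. If the
Mumford--Tate conjecture holds for $A$, then there is a constant $b$ such that
\[
D^{\tau_A}(\log D)^{-1}\ll_A N_A(D)\ll_A D^{\tau_A}(\log D)^b
\]
for all $D\geq 2$. The lower bound holds unconditionally.
\end{thm}

We prove no new case of the Mumford--Tate conjecture or of the Hindry--Ratazzi conjecture, so
the upper bound in Theorem~\ref{T:exact} remains conditional. The next result shows that the
hypothesis cannot be avoided.

\begin{thm}\label{T:converse}
Suppose that $A$ is geometrically simple. Then $A$ satisfies the Mumford--Tate conjecture if
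and only if $N_{A^m}(D)=D^{\tau_{A^m}+o(1)}$ for every $m\geq 1$.
\end{thm}

Theorem~\ref{T:main} rests on a general inequality for representations of reductive groups.
Following \cite{LLZ}, the \emph{slope} of $G$ is
\[
\gamma(G):=\max_{0\neq W\subseteq V}\frac{\dim W}{\dim\gG-\dim\gG_W},
\]
where $\gG_W$ is the annihilator in $\gG$ of the subspace $W$.

\begin{thm}\label{T:jets}
Whenever $J_{k,r}(G)$ is nonempty, we have $\dim J_{k,r}(G)\leq(\gamma(G)+1)\,r-k$. In
particular, $\tau(G)\leq\gamma(G)+1$.
\end{thm}

For $k=1$, this says that the orbits of dimension $r$ depend on at most $\gamma(G)r-1$
parameters. The definition of the slope bounds only the vectors with one prescribed
stabilizer; here the stabilizer is allowed to move.

By \cite[Proposition 3.10]{LLZ}, the slope of the $\ell$-adic monodromy group is visible
modulo $\ell$ when $\ell$ is large. One might therefore expect that $\tau_A=\tau_1(G_A)$.
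This is false.

\begin{thm}\label{T:example}
There is an abelian variety $A$ over a number field that satisfies the Mumford--Tate
conjecture and has $\tau_3(G_A)>\tau_1(G_A)$. Among its torsion points of degree at most $D$,
the proportion with squarefree order is $O(D^{-c})$ for some $c>0$.
\end{thm}

\subsection{Notation}
\begin{itemize}
\item The letter $\ell$ is reserved for primes, and $\NN$ contains $0$. We put $n:=2g$ when
discussing $A$.
\item A vector over $\ZZ_\ell$ or $\ZZ/\ell^k\ZZ$ is \emph{primitive} if it is nonzero modulo
$\ell$. Points of $A$ of order $\ell^k$ are identified with primitive vectors in
$T_\ell(A)/\ell^kT_\ell(A)$, where $T_\ell(A)$ is the Tate module.
\item Subscripts on $\ll$, $\gg$ and $\asymp$ list what the implied constants may depend on.
\end{itemize}

\subsection{Overview}
The facts about Galois representations that we use are collected in \S\ref{S:background}.
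Theorem~\ref{T:jets} is proved in \S\ref{S:dimension}. We bound the tangent spaces of
$J_{k,r}(G)$ using inner products for which the map $\gG\otimes V\to V$ is balanced. These are
found by the minimization method of Kempf--Ness \cite{KN}, Barthe \cite{Bar} and Forster
\cite{For}.

In \S\ref{S:resolution}, we pass from jets to vectors modulo $\ell^k$ by resolution of
singularities. This step follows a known pattern: Rossmann \cite{Ros} counts orbits modulo
$\ell^k$ with the same ideals of minors, and the decomposition into cones is that of du Sautoy
and Grunewald \cite{dSG}. In \S\ref{S:prime power}, we estimate the contribution of one
prime. The main theorems are assembled in \S\ref{S:global}, and \S\ref{S:examples} contains
examples and the proof of Theorem~\ref{T:example}.

\section{Abelian varieties background}\label{S:background}

Let $\rho_\ell$ be the representation of $\Gal_K$ on $T_\ell(A)$. Let $G_{A,\ell}$ and
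$\calG_{A,\ell}$ be the Zariski closures of its image in $\GL_{T_\ell(A)\otimes\QQ_\ell}$ and
in $\GL_{T_\ell(A)}$, respectively. Define the lattice
\[
\gG_\ell:=\Lie(G_{A,\ell})\cap\End(T_\ell(A)).
\]
We fix an embedding $\overline K\subseteq\CC$ and identify $T_\ell(A)$ with
$H_1(A(\CC),\ZZ)\otimes\ZZ_\ell$. The Mumford--Tate conjecture for $A$ asserts that
$G_{A,\ell}^\circ=(G_A)_{\QQ_\ell}$ for all $\ell$.

\begin{prop}\label{P:background}
After replacing $K$ by a finite extension, the following hold.
\begin{romanenum}
\item Each $G_{A,\ell}$ is connected and reductive, contains the homotheties, and is contained
in $(G_A)_{\QQ_\ell}$.
\item The image of $\prod_\ell\rho_\ell$ is $\prod_\ell\rho_\ell(\Gal_K)$.
\item We have $[\calG_{A,\ell}(\ZZ_\ell):\rho_\ell(\Gal_K)]\ll_A1$.
\item There are finitely many split reductive groups $\calG_i\subseteq\GL_{n,\ZZ}$ with the
following property. For $\ell\gg_A1$, the group $\calG_{A,\ell}$ is conjugate to one of the
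$\calG_i$ over the maximal unramified extension $\ZZ_\ell^\un$ of $\ZZ_\ell$.
\item We have $\beta_A=\max_\ell\gamma(G_{A,\ell})\geq\gamma(G_A)=\gamma_A$.
\end{romanenum}
\end{prop}
\begin{proof}
Part (i) is due to Serre, Faltings, Bogomolov and Deligne; see \cite{Bog} and
\cite[Propositions 2.3, 2.5 and 2.7]{LLZ}. Parts (ii) and (iii) are theorems of Serre and of
Zywina, recalled in \cite[Proposition 2.9 and Theorem 2.8]{LLZ}. Part (iv) is
\cite[Proposition 2.10]{LLZ}. Part (v) is \cite[Theorem 6.2 and \S3.3]{LLZ}. The slopes there
are computed over the ground field, which gives the same value by \cite[Lemma 3.4]{LLZ}.
\end{proof}

A finite extension of $K$ changes each degree by a bounded factor, and it does not change
$\beta_A$, $\gamma_A$ or $\tau_A$. Since $M_A(D)=\sum_{\deg P\leq D}(\deg P)^{-1}$, none of our
statements is affected. So we assume from now on that Proposition~\ref{P:background} holds
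over $K$.

\section{Dimension bounds}\label{S:dimension}

In this section we prove Theorem~\ref{T:jets}. By the Lefschetz principle, we may take
$F=\CC$. Write $\gamma:=\gamma(G)$.

\subsection{Balanced inner products}

\begin{lemma}\label{L:balanced}
Let $\gamma'>\gamma$. There is a Hermitian inner product on $\gG$, and there are two Hermitian
inner products $\langle\,,\rangle$ and $\langle\,,\rangle'$ on $V$, with the following
property. If $(\xi_i)$, $(v_j)$ and $(v'_l)$ are orthonormal bases for these three products,
then the numbers $p_{ijl}:=|\langle\xi_iv_j,v'_l\rangle'|^2$ satisfy
\[
\sum_{j,l}p_{ijl}\leq\gamma',\qquad\sum_{i,l}p_{ijl}=1,\qquad\sum_{i,j}p_{ijl}=1
\]
for every value of the remaining index.
\end{lemma}
\begin{proof}
Choose a maximal compact subgroup $G_c$ of $G(\CC)$ and a $G_c$-invariant inner product
$\langle\,,\rangle$ on $V$. Write $V=\bigoplus_{s=1}^eV_s$ as an orthogonal sum of irreducible
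representations. The Hermitian forms $q_s(\xi):=\tr(\xi^*\xi\,|\,V_s)$ on $\gG$ are
$G_c$-invariant and positive semidefinite, and $q_0:=\sum_sq_s$ is definite. Determinants and
eigenvalues of Hermitian forms will be taken relative to $q_0$. For $x\in\RR^e$, put
\[
Q_x:=q_0+\sum_s\exp(x_s)\,q_s\qquad\text{and}\qquad
f(x):=\log\det Q_x-\frac1{\gamma'}\sum_sx_s\dim V_s.
\]

We claim that $f$ has a minimum. For $I\subseteq\{1,\dots,e\}$, set
$V_I:=\bigoplus_{s\in I}V_s$. The form $\sum_{s\in I}q_s$ has kernel $\gG_{V_I}$, so its rank
is at least $\gamma^{-1}\dim V_I$. Let $c\in(0,1]$ be the least nonzero eigenvalue of any of
these finitely many forms. Take $y\geq0$ and $I:=\{s:x_s>y\}$. Then
$Q_x\geq\exp(y)\sum_{s\in I}q_s$, so at least $\gamma^{-1}\dim V_I$ eigenvalues $\mu$ of $Q_x$
satisfy $\log(\mu/c)\geq y$. All eigenvalues of $Q_x$ are at least $1$. Integrating over $y$
gives
\[
\log\det Q_x-\dim\gG\cdot\log c\geq\frac1\gamma\sum_s\max(x_s,0)\dim V_s.
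\]
As $\gamma'>\gamma$, it follows that $f(x)\to\infty$ when $|x|\to\infty$. This proves the
claim.

Let $x$ be a minimum of $f$, and set $Q:=Q_x$ and $\lambda_s:=\gamma'\exp(x_s)$. The vanishing
of the partial derivatives of $f$ says that
\begin{equation}\label{E:critical}
\lambda_s\tr(Q^{-1}q_s)=\dim V_s.
\end{equation}
Give $\gG$ the inner product $Q$. Let $\langle\,,\rangle'$ be the orthogonal sum of the
products $\lambda_s\langle\,,\rangle$ on the $V_s$. Then
$\sum_{j,l}p_{ijl}=\sum_s\lambda_sq_s(\xi_i)\leq\gamma'Q(\xi_i)=\gamma'$.

Now consider the Hermitian forms
\[
v\mapsto\sum_{i,l}|\langle\xi_iv,v'_l\rangle'|^2\qquad\text{and}\qquad
v'\mapsto\sum_{i,j}|\langle\xi_iv_j,v'\rangle'|^2
\]
on $V$. They do not depend on the orthonormal bases, so they are $G_c$-invariant. The $V_s$
are pairwise orthogonal for both forms because they are stable under $\gG$. By Schur's lemma,
their restrictions to $V_s$ are multiples of $\langle\,,\rangle$ and $\langle\,,\rangle'$,
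respectively. In each case the trace on $V_s$ is $\lambda_s\sum_iq_s(\xi_i)$, which equals
$\dim V_s$ by \eqref{E:critical}. So both multiples are $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:jets}}

Write $R:=R_k$. Take $z\in J_{k,r}(G)$, and define the $R$-modules
\[
\hH:=\{\xi\in\gG\otimes R:\xi z=0\},\qquad U:=(\gG\otimes R)z,\qquad
W:=\{w\in V\otimes R:\hH w\subseteq U\}.
\]
Dimensions are taken over $\CC$, so $\codim\hH=\dim U=r$. The tangent space to the variety of
linear maps of rank $r$ at a point $\varphi$ consists of the maps that send $\ker\varphi$ into
$\operatorname{im}\varphi$. Applying this to $\varphi\colon\xi\mapsto\xi z$ shows that the
tangent space of $J_{k,r}(G)$ at $z$ lies in $W$. It therefore suffices to prove that
\begin{equation}\label{E:goal}
\dim W-\dim U\leq\gamma r-k.
\end{equation}

Let $E$ be a vector space and $X\subseteq E\otimes R$ a submodule. For $a\in\NN$, let $X_a$ be
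the space of $e\in E$ with $t^ae\in X+t^{a+1}(E\otimes R)$. These spaces increase with $a$, we
have $X_a=E$ for $a\geq k$, and $\codim X=\sum_a\codim X_a$. Comparing leading coefficients
gives
\begin{equation}\label{E:filtration}
\hH_aW_b\subseteq U_{a+b}\qquad\text{for all }a,b\in\NN.
\end{equation}
Let $z_0\in V$ be the reduction of $z$ modulo $t$; it is nonzero. In the same way, we have
\begin{equation}\label{E:z0}
z_0\in W_0,\qquad\gG z_0\subseteq U_0,\qquad\hH_az_0=0\ \text{ for }a<k.
\end{equation}

Fix $\gamma'>\gamma$ and inner products as in Lemma~\ref{L:balanced}. Choose orthonormal bases
$(\xi_i)$, $(v_j)$ and $(v'_l)$ adapted to the flags $(\hH_a)$, $(W_b)$ and $(U_c)$, with
$v_1$ proportional to $z_0$. Let $a_i$, $b_j$ and $c_l$ be the least indices with
$\xi_i\in\hH_{a_i}$, $v_j\in W_{b_j}$ and $v'_l\in U_{c_l}$. Then
\[
\sum_ia_i=r,\qquad\sum_jb_j=\codim W,\qquad\sum_lc_l=\codim U.
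\]
Suppose that $p_{ijl}\neq0$. By \eqref{E:filtration}, we have $c_l-b_j\leq a_i$. If moreover
$j=1$, then \eqref{E:z0} gives $b_1=c_l=0$ and $a_i=k$, so that $c_l-b_1=a_i-k$. Therefore
\[
\dim W-\dim U=\sum_{i,j,l}p_{ijl}(c_l-b_j)\leq\sum_{i,j,l}p_{ijl}\,a_i-k\sum_{i,l}p_{i1l}
\leq\gamma'r-k.
\]
Letting $\gamma'$ tend to $\gamma$ proves \eqref{E:goal}.\qed

\section{From jets to congruences}\label{S:resolution}

\subsection{Numerical data}

Let $G\subseteq\GL_{n,F}$ be a connected reductive group containing the homotheties, where $F$
is any field of characteristic $0$. Choose a basis $\xi_1,\xi_2,\dots$ of its Lie algebra. Let
$I_j$ be the ideal of $F[z_1,\dots,z_n]$ generated by the $j\times j$ minors of the matrix
with columns $\xi_iz$. Here $j$ runs from $0$ to the generic rank of the matrix, and
$I_0=(1)$. These ideals do not depend on the basis. Suppose that the $\xi_i$ and $z$ have
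entries in a discrete valuation ring with uniformizer $\pi$, and let $\ord I_j(z)$ be the
least valuation of the $j\times j$ minors. By the theory of elementary divisors, the module
spanned by the $\xi_iz$ modulo $\pi^k$ has length
\begin{equation}\label{E:length}
\max_j\big(jk-\ord I_j(z)\big).
\end{equation}

Choose a log resolution $h\colon Y\to\mathbb A^n_F-\{0\}$ of $\prod_jI_j$. So $h$ is
projective and birational, $Y$ is smooth, and there are smooth divisors $E_1,\dots,E_u$ with
normal crossings, not necessarily connected, such that $I_j$ pulls back to the ideal of
$\sum_iN_{ij}E_i$ and the Jacobian of $h$ has divisor $\sum_i(\nu_i-1)E_i$. For
$S\subseteq\{1,\dots,u\}$, let $E_S^\circ$ be the locus of points that lie on $E_i$ exactly
when $i\in S$. Let $\calM$ be the set of $m\in\NN^u$ whose support $S$ satisfies
$E_S^\circ\neq\emptyset$. We call $(\calM,N_{ij},\nu_i)$ the \emph{numerical data} of $h$. For
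$k\in\NN$ and $m\in\calM$, put $|m|:=\sum_im_i$ and
\[
r(k,m):=\max_j\Big(jk-\sum_iN_{ij}m_i\Big),\qquad d(k,m):=nk-\sum_i\nu_im_i.
\]

\begin{lemma}\label{L:arcs}
For $k\geq1$, we have $\dim J_{k,r}(G)=\max\{d(k,m):m\in\calM,\ r(k,m)=r\}$. In particular,
$J_{k,r}(G)$ is empty exactly when there is no such $m$.
\end{lemma}
\begin{proof}
For $m\in\calM$, consider the arcs on $Y$ with contact order $m_i$ along each $E_i$. Their
images form a cylinder of codimension $\sum_i\nu_im_i$ in the arc space of
$\mathbb A^n-\{0\}$, see \cite[Theorem A]{ELM}. By \eqref{E:length}, this cylinder lies above
$J_{k,r(k,m)}(G)$. The arcs not covered by the cylinders with $|m|\leq B$ have high contact
with $h(\bigcup_iE_i)$, and so lie in a cylinder whose codimension tends to infinity with $B$.
The cylinder above $J_{k,r}(G)$ has codimension $nk-\dim J_{k,r}(G)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{L:cones}
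The supremum defining $\tau(G)$ is attained, so $\tau(G)$ is rational. There is a constant
$c>0$, depending only on the numerical data, such that
\[
d(k,m)-\tau(G)\,r(k,m)\leq-\max\{1,\ c(k+|m|)\}
\]
for all $k\geq1$ and $m\in\calM$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:arcs}, $\tau(G)$ is the supremum of $(d+1)/r$ over the pairs $(k,m)$ with
$k\geq1$. Fix an index $j$ and a set $S$ with $E_S^\circ\neq\emptyset$. Consider the pairs
$(k,m)\in\NN\times\NN^S$ for which the maximum defining $r(k,m)$ is attained at $j$. They are
the lattice points of a rational polyhedral cone, so they form a finitely generated monoid.
The functions $d$ and $r$ are additive on it. These finitely many monoids cover
$\NN\times\calM$.

Choose finite sets of nonzero generators, and let $\tau'$ be the largest value of $(d+1)/r$ on
a generator with $k\geq1$. A generator with $k=0$ has $r=0$ and $d\leq-1$. So every generator
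satisfies $d-\tau'r\leq-1$. For a suitable $c>0$, any expression of a nonzero pair $(k,m)$ as
a sum of generators has at least $\max\{1,c(k+|m|)\}$ terms. This proves the inequality with
$\tau'$ in place of $\tau(G)$, and the inequality shows that $\tau(G)=\tau'$.
\end{proof}

\subsection{Counting modulo $\ell^k$}

Now let $F=\QQ_\ell$. Take the $\xi_i$ to be a basis of the lattice
$\gG:=\Lie(G)\cap M_n(\ZZ_\ell)$. We say that $h$ has \emph{good reduction} if $Y$, $h$ and the
$E_i$ extend over $\ZZ_\ell$ with all the properties listed above, smoothness and normal
crossings being understood relative to $\ZZ_\ell$. In that case, take $m\in\calM$ with support
$S$. The points of $Y(\ZZ_\ell)$ with contact orders $m$ map onto a set of primitive vectors
of Haar measure
\begin{equation}\label{E:denef}
\frac{|E_S^\circ(\FF_\ell)|}{\ell^{\,n-|S|}}\,(1-\ell^{-1})^{|S|}\,\ell^{-\sum_i\nu_im_i}.
\end{equation}
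This is the change of variables formula on each residue disc, as in \cite[\S3]{Den}. By
\eqref{E:length}, the reduction $z$ modulo $\ell^k$ of any vector in this set satisfies
$|\gG z|=\ell^{r(k,m)}$.

\begin{prop}\label{P:count}
One can choose a resolution for each group $G_{A,\ell}$ so that only finitely many numerical
data occur and, for all $\ell$, all $k\geq1$ and all $\sigma>0$,
\[
\sum_z|\gG_\ell z|^{-\sigma}\ll_{A,\sigma}\sum_{m\in\calM}\ell^{\,d(k,m)-\sigma r(k,m)},
\]
where $z$ runs over the primitive vectors of $T_\ell(A)/\ell^kT_\ell(A)$.
\end{prop}
\begin{proof}
The left side is $\ell^{nk}$ times an integral over the primitive vectors of $\ZZ_\ell^n$.

First fix $\ell$ and take any resolution over $\QQ_\ell$. The preimage in $Y(\QQ_\ell)$ of the
set of primitive vectors is compact. Cover it by finitely many charts, each of which meets
only the $E_i$ through its center and has equations for these among its coordinates. On a
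small enough chart, $\ord I_j$ and the valuation of the Jacobian differ by constants from
$\sum_iN_{ij}m_i$ and $\sum_i(\nu_i-1)m_i$, where $m\in\calM$ lists the valuations of those
coordinates. Changing variables gives the inequality with a constant that depends on $\ell$
but not on $k$. So we may assume that $\ell$ is large.

Let $\calG_i$ be one of the groups of Proposition~\ref{P:background}(iv), and let
$\mathcal N\subseteq\GL_{n,\ZZ}$ be the normalizer of its Lie algebra. The ideals $I_j$
attached to $(\calG_i)_\QQ$ are stable under $\mathcal N_\QQ$. By functorial principalization
\cite[Theorem 3.35 and \S3.9]{Kol}, there is a resolution over $\QQ$ on which $\mathcal N_\QQ$
acts, preserving each of the divisors $E_1,\dots,E_u$. The resolution and the action spread out
over $\ZZ[1/B]$ for some $B\geq1$, with good reduction at the primes $\ell\nmid B$.

Suppose that $\ell\nmid B$ and that $\calG_{A,\ell}$ is conjugate to $\calG_i$ over
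$\ZZ_\ell^\un$. The conjugating matrix is defined over a finite unramified extension, and it
gives a Galois cocycle with values in $\mathcal N$. Twisting by this cocycle produces a
resolution for $G_{A,\ell}$ with good reduction and the same numerical data. Over
$\overline\FF_\ell$, its strata $E_S^\circ$ are fibers of fixed schemes of finite type over
$\ZZ[1/B]$, so their compactly supported Betti numbers are bounded. The trace formula and
Deligne's bound on weights give $|E_S^\circ(\FF_\ell)|\ll_A\ell^{n-|S|}$. The inequality now
follows from \eqref{E:denef}.
\end{proof}

\section{Prime power version}\label{S:prime power}

\subsection{Orbits of the group and of its Lie algebra}

In this subsection, $\calG_\ell$ denotes either $\calG_{A,\ell}$ or the Zariski closure of
$(G_A)_{\QQ_\ell}$ in $\GL_{T_\ell(A)}$. Let $\gG$ be the intersection of the Lie algebra of
its generic fiber with $\End(T_\ell(A))$.

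\begin{lemma}\label{L:orbits}
Let $z\in T_\ell(A)/\ell^kT_\ell(A)$.
\begin{romanenum}
\item We have $|\calG_\ell(\ZZ_\ell)z|\geq\ell^{-2n^2}|\gG z|$.
\item We have $|\calG_\ell(\ZZ_\ell)z|\asymp_{A,k}|\gG z|$.
\end{romanenum}
\end{lemma}
\begin{proof}
The exponential is a bijection from $\ell^2\gG$ onto a subgroup of $\calG_\ell(\ZZ_\ell)$, and
it preserves normalized Haar measures. For $\xi\in\ell^2\gG$, we have $\exp(\xi)-1=\eta\xi$
with $\eta\in\GL_n(\ZZ_\ell)$. So $\exp(\xi)$ fixes $z$ exactly when $\xi z=0$. The orbit of
$z$ under this subgroup thus has cardinality $|\ell^2\gG z|$, which proves (i).

For (ii), we may assume that $\ell$ is large. By Proposition~\ref{P:background}(iv) and
faithfully flat descent, $\calG_\ell$ is then smooth and has bounded complexity. By the latter
we mean that its equations, and the identities expressing that it is a subgroup, involve a
bounded number of polynomials of bounded degree. Let $\calS_\ell$ be either the reduction of
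$\calG_\ell$ modulo $\ell^k$ or the stabilizer scheme of $z$ in this reduction. Its Lie algebra
is $\gG/\ell^k\gG$ or the annihilator of $z$ in $\gG/\ell^k\gG$, respectively. It suffices to
show that $|\calS_\ell(\ZZ/\ell^k\ZZ)|\asymp_{A,k}|\Lie\calS_\ell|$ in both cases.

Suppose instead that the ratio tends to $0$ or $\infty$ along a sequence of pairs $(\ell,z)$.
Then $\ell\to\infty$. Take a nonprincipal ultraproduct along the sequence. The ultraproduct $F$
of the fields $\FF_\ell$ has characteristic $0$. By Cohen's structure theorem, the ultraproduct
of the rings $\ZZ/\ell^k\ZZ$ is isomorphic to $F[t]/(t^k)$, with $t$ the class of the sequence
$(\ell)$. The $\calS_\ell$ define a group scheme over this ring; let $S$ be its Weil
restriction to $F$. Then $S(F)$ is the ultraproduct of the groups
$\calS_\ell(\ZZ/\ell^k\ZZ)$. By Cartier's theorem $S$ is smooth, so
$|\Lie\calS_\ell|=\ell^{\dim S}$ for almost all terms of the sequence.

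Let $S_i\subseteq S$ be the kernel of reduction modulo $t^i$. It is unipotent for $i\geq1$, so
$S_i(F)/S_{i+1}(F)$ is the group of $F$-points of $S_i/S_{i+1}$ for every $i\geq0$. This
quotient is an algebraic subgroup of $\GL_n$ if $i=0$, and of $M_n$ otherwise. By
\L o\'s's theorem, for almost all terms, the corresponding subquotient of
$\calS_\ell(\ZZ/\ell^k\ZZ)$ is the group of $\FF_\ell$-points of a linear algebraic group with
the same dimension and the same number of geometric components. A connected linear algebraic
group of dimension $e$ over $\FF_\ell$ has between $(\ell-1)^e$ and $(\ell+1)^e$ points
\cite[Lemma 3.5]{Nor}. Hence $|\calS_\ell(\ZZ/\ell^k\ZZ)|\asymp\ell^{\dim S}$ along a
subsequence, which is a contradiction.
\end{proof}

\subsection{The local sums}

By Proposition~\ref{P:background}(iv), the numbers $\tau(G_{A,\ell})$ take finitely many
values. Define
\[
\sigma_A:=\max_\ell\tau(G_{A,\ell}).
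\]

\begin{prop}\label{P:local}
For every prime $\ell$, we have
$\sum_{0\neq P\in A[\ell^\infty]}(\deg P)^{-\sigma_A}\ll_A\ell^{-1}$.
\end{prop}
\begin{proof}
By Proposition~\ref{P:count} and Lemma~\ref{L:cones}, there is a $c>0$, depending only on $A$,
such that the sum of $|\gG_\ell P|^{-\sigma_A}$ over the points $P$ of order $\ell^k$ is
\[
\ll_A\sum_{m\in\calM}\ell^{-\max\{1,\,c(k+|m|)\}}\ll_A\ell^{-\max\{1,\,ck\}}.
\]
By Proposition~\ref{P:background}(iii), we have $\deg P\gg_A|\calG_{A,\ell}(\ZZ_\ell)P|$.
Choose an integer $k_0$ with $ck_0\geq2n^2\sigma_A+1$. By Lemma~\ref{L:orbits}(ii), the points
of order at most $\ell^{k_0}$ contribute $\ll_A\ell^{-1}$. By Lemma~\ref{L:orbits}(i), the
remaining points contribute $\ll_A\ell^{2n^2\sigma_A}\sum_{k>k_0}\ell^{-ck}\ll_A\ell^{-1}$.
\end{proof}

\section{Bounds for $N_A(D)$}\label{S:global}

The following unconditional result contains both of our counting theorems.

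\begin{thm}\label{T:unconditional}
There is a constant $b$, depending only on $A$, such that for all $D\geq2$ we have
\[
M_A(D)\ll_AD^{\sigma_A-1}(\log D)^b\qquad\text{and}\qquad
D^{\tau_A}(\log D)^{-1}\ll_AN_A(D)\ll_AD^{\sigma_A}(\log D)^b.
\]
\end{thm}
\begin{proof}
Write a torsion point as the sum $P=\sum_\ell P_\ell$ of its primary parts. By
Proposition~\ref{P:background}(ii), we have $\deg P=\prod_\ell\deg P_\ell$. The group
$\calG_{A,\ell}(\ZZ_\ell)$ contains $\ZZ_\ell^\times$, so $\deg P_\ell\gg_A\ell$ whenever
$P_\ell\neq0$. By Proposition~\ref{P:local} and Mertens' theorem, there are constants $C$ and
$b$ with
\begin{equation}\label{E:euler}
\sum_{\deg P\leq D}(\deg P)^{-\sigma_A}\leq\prod_{\ell\leq CD}\Big(1+\frac b\ell\Big)
\ll_A(\log D)^b.
\end{equation}
We have $\sigma_A>1$, since a nonempty $J_{k,r}$ contains an orbit of dimension $r$.
Multiplying \eqref{E:euler} by $D^{\sigma_A-1}$ and by $D^{\sigma_A}$ gives the two upper
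bounds.

For the lower bound, take a resolution for $G_A$ over $\QQ$. It has good reduction at almost
all primes. By Lemmas~\ref{L:arcs} and \ref{L:cones}, there is a pair $(k,m)$ whose values
$d=d(k,m)$ and $r=r(k,m)$ satisfy $\tau_A=(d+1)/r$. Let $S$ be the support of $m$, and let $L$
be a number field over which some geometric component of $E_S^\circ$ is defined. Let $\ell$ be
a large prime that splits completely in $L$. The Lang--Weil estimate gives
$|E_S^\circ(\FF_\ell)|\gg_A\ell^{n-|S|}$. By \eqref{E:denef}, there are $\gg_A\ell^d$ points
$P$ of order $\ell^k$ with $|\gG P|=\ell^r$, where $\gG$ is the lattice attached to
$(G_A)_{\QQ_\ell}$. Each has degree $\ll_A\ell^r$ by Proposition~\ref{P:background}(i) and
Lemma~\ref{L:orbits}(ii). Summing over such primes $\ell\leq cD^{1/r}$, with $c>0$ small, gives
$N_A(D)\gg_AD^{(d+1)/r}/\log D$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
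Theorem~\ref{T:jets} and Proposition~\ref{P:background}(v) give $\sigma_A\leq\beta_A+1$. Now
apply Theorem~\ref{T:unconditional}.\qed

\subsection{Proof of Theorem~\ref{T:exact}}
The number $\tau_A$ is rational by Lemma~\ref{L:cones}, and it is at most $\gamma_A+1$ by
Theorem~\ref{T:jets}. Let $W$ be a subspace that attains the slope of $G_A$. The vectors in a
dense open subset of $W$ have orbits of some fixed dimension $r\leq\dim\gG-\dim\gG_W$. Hence
$\tau_A\geq(\dim W+1)/r>\gamma_A$. If the Mumford--Tate conjecture holds for $A$, then
$\sigma_A=\tau_A$. The remaining assertions follow from Theorem~\ref{T:unconditional}.\qed

\subsection{Proof of Theorem~\ref{T:converse}}
If $A$ satisfies the Mumford--Tate conjecture, then so does $A^m$, and Theorem~\ref{T:exact}
applies. Conversely, assume the asymptotic formula for all $m$. Since
$|A(L)_\tors|^m\leq N_{A^m}([L:K])$, we find that
\[
m\beta_A\leq\tau_{A^m}\leq\gamma_{A^m}+1=m\gamma_A+1.
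\]
Letting $m\to\infty$ gives $\beta_A\leq\gamma_A$, and hence $\beta_A=\gamma_A$. For
geometrically simple $A$, this equality implies the Mumford--Tate conjecture by
\cite[Theorem 1.3]{LLZ}.\qed

\section{Examples}\label{S:examples}

\subsection{Cases where jets play no role}\label{SS:first examples}

If $G_A=\GSp_{2g}$, then every jet that is nonzero modulo $t$ has an open orbit. So
$\tau_A=1+1/(2g)$.

Let $A$ be the $g$-th power of an elliptic curve without complex multiplication. Then
$G_A=\GL_2$ acts on $2\times g$ matrices and $\beta_A=\gamma_A=g/2$. The matrices of rank one
form a variety of dimension $g+1$ and have orbits of dimension $2$. So the bound
$\tau_A\leq\gamma_A+1$ is an equality.

Abelian varieties with complex multiplication satisfy the Mumford--Tate conjecture, so the
following exponent is unconditionally the true one.

\begin{prop}
Suppose that $A$ has complex multiplication. Let $\chi_1,\dots,\chi_{2g}$ be the weights of the
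torus $G_A$, repeated according to multiplicity. For $S\subseteq\{1,\dots,2g\}$, let $\rk S$ be
the rank of the group generated by the $\chi_j$ with $j\in S$. Then
\[
\tau_A=\max_{S\neq\emptyset}\frac{|S|+1}{\rk S}.
\]
\end{prop}
\begin{proof}
Write a jet as $z=(z_j)$ in a basis of weight vectors, and set $S_i:=\{j:\ord z_j<i\}$ for
$1\leq i\leq k$. These sets are nonempty, and the jets with given $S_1,\dots,S_k$ form a
variety of dimension $\sum_i|S_i|$. An element $\sum_{a<k}t^a\xi_a$ annihilates $z$ exactly
when $\chi_j(\xi_a)=0$ for all $a$ and all $j\in S_{k-a}$. So the orbit of $z$ has dimension
$\sum_i\rk S_i$. The ratio $(1+\sum_i|S_i|)/\sum_i\rk S_i$ is at most the stated maximum, and
the maximum is attained with $k=1$.
\end{proof}

For the $g$-th power of a CM elliptic curve, this gives $\tau_A=g+1=\beta_A+1$. Now let $A$ be
simple and nondegenerate, that is, $\dim G_A=g+1$. A set $S$ made of $p$ conjugate pairs and
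$q$ further weights has rank $p+q+1$ if $p\geq1$, and rank $q$ if $p=0$. Hence $\tau_A=2$.

\subsection{Proof of Theorem~\ref{T:example}}

We use a classification problem that is tame over $\CC$ and wild over $\CC[t]/(t^3)$. A similar
effect is known for jets of commuting matrices \cite{SS}.

Set $a:=24$. Let $E$ be an imaginary quadratic field and $F$ a real quadratic field. Let $H$ be
a Hermitian space of dimension $a$ over $EF$ with signatures $(a-1,1)$ and $(a,0)$. Let $V$ be
its tensor induction to $E$. This is a Hermitian space over $E$ with
$V\otimes_E\CC=H_1\otimes H_2$, where $H_1$ is indefinite and $H_2$ is definite. Each negative
line in $H_1$ splits $H_1\otimes H_2$ into a positive and a negative subspace, and so defines a
polarized Hodge structure on $V$ of type $\{(-1,0),(0,-1)\}$. We obtain a Shimura family of
abelian varieties of dimension $a^2$. Its generic Mumford--Tate group $G$ is generated by the
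image of the $\QQ$-simple group $\Res_{F/\QQ}\operatorname{SU}(H)$ and by
$\Res_{E/\QQ}\mathbb G_m$; the whole of this torus occurs because the signature of $V$ is
unbalanced. By the specialization theorem of Serre and Noot \cite[\S1]{Noo}, some member $A$ of
the family is defined over a number field, has $G_A=G$, and satisfies the Mumford--Tate
conjecture.

Over $\CC$, the space $V\otimes_\QQ\CC$ consists of pairs $(x,y)$ of $a\times a$ matrices. The
group $G$, which has dimension $2a^2$, is the image of $\GL_a\times\GL_a\times\mathbb G_m$
acting by
\[
(p,q,\lambda)\cdot(x,y)=(\lambda qxp^{-1},\ \lambda pyq^{-1}).
\]

We first bound $\tau_1(G)$. Let $(x,y)\in J_{1,r}(G)$, and let $\varrho\geq1$ be the larger of
the ranks of $x$ and $y$. The matrices of rank $\varrho$ form one orbit, of dimension
$\varrho(2a-\varrho)$, so $r\geq a\varrho$. The characteristic polynomial of $yx$ has at most
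$\varrho\leq r/a$ nonzero roots, so it varies in a family of dimension at most $r/a$. The pairs
with a given characteristic polynomial form finitely many orbits under $\GL_a\times\GL_a$; this
is the theorem of Kostant and Rallis \cite{KR} for the symmetric pair
$(\GL_{2a},\GL_a\times\GL_a)$. Those orbits that lie in $J_{1,r}(G)$ have dimension at most
$r$. So $\dim J_{1,r}(G)\leq r+r/a$. As $r\geq a$, we obtain
\[
\tau_1(G)\leq1+2/a=13/12.
\]

Now take $k=3$, and divide matrices into blocks of size $a/2$. For $Z=(Z_{ij})\in M_a(\CC)$,
consider the jet $(x,y_Z)$ given by
\[
x:=\begin{pmatrix}1&0\\0&t^2\end{pmatrix},\qquad
y_Z:=\begin{pmatrix}t^2Z_{11}&tZ_{12}\\tZ_{21}&Z_{22}\end{pmatrix}.
\]
Suppose that $(p,q,\lambda)$, with entries in $R_3$, carries $(x,y_Z)$ to $(x,y_{Z'})$. After
replacing $q$ by $\lambda q$, we have $qx=xp$ and $y_{Z'}q=\lambda^2py_Z$. The first equation
gives
\[
q_{11}=p_{11},\qquad p_{12}\equiv q_{21}\equiv0\bmod t^2,\qquad q_{22}\equiv p_{22}\bmod t.
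\]
Let a bar denote reduction modulo $t$, and set
$\pi:=\operatorname{diag}(\bar p_{11},\bar p_{22})$; it is invertible. Comparing the
coefficients of $t^2,t,t,1$ in the four blocks of the second equation gives
$Z'=\bar\lambda^2\pi Z\pi^{-1}$. So each orbit meets our family of dimension $a^2$ in a set of
dimension at most $a^2/2$. Let $r$ be the orbit dimension of a general member of the family.
Then $\dim J_{3,r}(G)\geq r+a^2/2$ and $r\leq3\dim G=6a^2$. Therefore
\[
\tau_3(G)>1+\frac{a^2/2}{6a^2}=13/12\geq\tau_1(G).
\]

It remains to count the points of squarefree order. By Lemma~\ref{L:arcs}, we have
$d(1,m)-\tau_1(G)r(1,m)\leq\min\{-1,\,n-|m|\}$ for all $m$. As in the proof of
Proposition~\ref{P:local}, the sum of $(\deg P)^{-\tau_1(G)}$ over the points of order $\ell$
is then $\ll_A\ell^{-1}$. The argument of \eqref{E:euler} shows that $A$ has at most
$D^{\tau_1(G)+o(1)}$ torsion points of squarefree order and degree at most $D$. On the other
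hand, $N_A(D)\gg_AD^{\tau_3(G)}/\log D$ by Theorem~\ref{T:exact}.\qed

\begin{thebibliography}{ELM04}
\bibitem[Bar98]{Bar} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality},
Invent. Math. \textbf{134} (1998).
\bibitem[Bog80]{Bog} F. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations
$\ell$-adiques}, C. R. Acad. Sci. Paris \textbf{290} (1980).
\bibitem[Den87]{Den} J. Denef, \emph{On the degree of Igusa's local zeta function}, Amer. J.
Math. \textbf{109} (1987).
\bibitem[dSG00]{dSG} M. du Sautoy and F. Grunewald, \emph{Analytic properties of zeta functions
and subgroup growth}, Ann. of Math. \textbf{152} (2000).
\bibitem[ELM04]{ELM} L. Ein, R. Lazarsfeld and M. Musta\c t\u a, \emph{Contact loci in arc
spaces}, Compos. Math. \textbf{140} (2004).
\bibitem[For02]{For} J. Forster, \emph{A linear lower bound on the unbounded error
probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002).
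\bibitem[HR12]{HR} M. Hindry and N. Ratazzi, \emph{Points de torsion sur les vari\'et\'es
ab\'eliennes de type GSp}, J. Inst. Math. Jussieu \textbf{11} (2012).
\bibitem[KN79]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces},
Lecture Notes in Math. \textbf{732}, Springer, 1979.
\bibitem[Kol07]{Kol} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math.
Stud. \textbf{166}, Princeton, 2007.
\bibitem[KR71]{KR} B. Kostant and S. Rallis, \emph{Orbits and representations associated with
symmetric spaces}, Amer. J. Math. \textbf{93} (1971).
\bibitem[LLZ22]{LLZ} S. Le Fourn, D. Lombardo and D. Zywina, \emph{Torsion bounds for a fixed
abelian variety and varying number field}, arXiv:2208.02345.
\bibitem[Mas86]{Mas} D. Masser, letter to D. Bertrand, 1986.
\bibitem[Noo95]{Noo} R. Noot, \emph{Abelian varieties---Galois representation and properties of
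ordinary reduction}, Compositio Math. \textbf{97} (1995).
\bibitem[Nor87]{Nor} M. Nori, \emph{On subgroups of $\GL_n(\FF_p)$}, Invent. Math. \textbf{88}
(1987).
\bibitem[Ros18]{Ros} T. Rossmann, \emph{The average size of the kernel of a matrix and orbits
of linear groups}, Proc. Lond. Math. Soc. \textbf{117} (2018).
\bibitem[S\v S09]{SS} B. A. Sethuraman and K. \v Sivic, \emph{Jet schemes of the commuting
matrix pairs scheme}, Proc. Amer. Math. Soc. \textbf{137} (2009).
\end{thebibliography}

\end{document}
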